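\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[totalwidth=15cm,totalheight=22cm,hmarginratio=1:1]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{propx}[theoremx]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\MGH}{\mathcal{MGH}}
\newcommand{\bg}{\mathbf g}
\newcommand{\bI}{\mathbf I}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bK}{\mathbf K}
\newcommand{\oI}{\omega_{\mathbf I}}
\newcommand{\oJ}{\omega_{\mathbf J}}
\newcommand{\oK}{\omega_{\mathbf K}}
\newcommand{\OWP}{\Omega_{WP}}
\newcommand{\GWP}{G_{WP}}
\renewcommand{\Re}{\operatorname{Re}}

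\begin{document}

\title[A short construction of the para-hyperK\"ahler structure]
{A short construction of the para-hyperK\"ahler structure on the
deformation space of anti-de Sitter three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mazzoli, Seppi and Tamburelli that the
deformation space of MGHC anti-de Sitter structures on $\Sigma\times\R$ has a
mapping class group invariant para-hyperK\"ahler structure, for every closed
oriented surface $\Sigma$ of positive genus. The deformation space has a circle
of natural maps to Teichm\"uller space. A computation in a moving frame shows
that the pull-backs of the Weil--Petersson form by these maps form a
trigonometric polynomial of degree one. The pull-backs have at most half rank,
and this forces the para-quaternionic relations. The same computation gives the
relations with the cotangent bundle, the Mess map and the area of the maximal
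surface.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this paper is to deduce the para-hyperK\"ahler geometry of the
deformation space of Anti-de Sitter three-manifolds from one identity between
two-forms and a lemma of linear algebra.

\subsection{Motivation and state-of-the-art}

Fix a closed connected oriented surface $\Sigma$ of genus $\geq1$, with
Teichm\"uller space $\T$ and mapping class group $MCG(\Sigma)$. We write
$\MGH(\Sigma)$ for the space of isotopy classes of maximal globally hyperbolic
Cauchy compact (MGHC) Anti-de Sitter metrics on $\Sigma\times\R$. In genus
$\geq2$ this space was identified with $\T\times\T$ by Mess \cite{Mes07}, and
with $T^*\T$ by Krasnov and Schlenker \cite{KS07}. It contains a copy of $\T$,
the \emph{Fuchsian locus}, formed by the metrics $-dt^2+\cos^2(t)h$ with $h$
hyperbolic.

Mazzoli, Seppi and Tamburelli \cite{MST} discovered that $\MGH(\Sigma)$ is
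para-hyperK\"ahler. Their proof is modelled on Donaldson's construction
\cite{Don03} for almost-Fuchsian manifolds. It starts from a formal structure on
an infinite-dimensional space of sections. Since the formal metric is
indefinite, a complement to the orbits of the symplectomorphism group has to be
defined by a system of differential equations. One must then prove that this
complement is invariant, is tangent to the Gauss--Codazzi locus, is transverse
to the orbits, and has the right dimension. Recently El Emam, Mazzoli, Rungi,
Seppi and Tamburelli \cite{EMRST} found a common holomorphic extension of the
structures of \cite{Don03} and \cite{MST}. They argue by analytic continuation
from the known structures. The proof below uses none of these constructions.

\subsection{Para-hyperK\"ahler structures}

A \emph{para-hyperK\"ahler} (or hypersymplectic \cite{Hit90}) structure
$(\bg,\bI,\bJ,\bK)$ on a manifold is a pseudo-Riemannian metric $\bg$ with three
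$\bg$-skew endomorphisms of the tangent bundle, such that:
\begin{itemize}
\item $\bI^2=-1$, $\bJ^2=\bK^2=1$ and $\bI\bJ=-\bJ\bI=\bK$;
\item $\bI$ is integrable, and the $\pm1$-eigenspaces of $\bJ$ and of $\bK$ are
integrable distributions of half dimension;
\item the forms $\oI=\bg(\cdot,\bI\cdot)$, $\oJ=\bg(\cdot,\bJ\cdot)$ and
$\oK=\bg(\cdot,\bK\cdot)$ are closed.
\end{itemize}
Let $\GWP$ and $\OWP$ be the Weil--Petersson metric and K\"ahler form,
normalized as in Section~\ref{sec:teich}. The result we reprove is
\cite[Theorem A]{MST}.

\begin{theoremx}\label{thm:A}
In every genus $\geq1$, there is a $MCG(\Sigma)$-invariant para-hyperK\"ahler
structure $(\bg,\bI,\bJ,\bK)$ on $\MGH(\Sigma)$. In genus $\geq2$, the Fuchsian
locus is a totally geodesic $\bI$-complex submanifold, on which $(\bg,\oI)$
restricts to the Weil--Petersson K\"ahler structure $(2\GWP,2\OWP)$.
\end{theoremx}

\subsection{Parameterizations of \texorpdfstring{$\MGH(\Sigma)$}{MGH}}

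The maximal Cauchy surface of a MGHC manifold has a complex structure $J$, and
its second fundamental form is the real part of a holomorphic quadratic
differential $q$. This defines a map $\mathcal F:\MGH(\Sigma)\to T^*\T$. It is
bijective in genus $\geq2$, and in genus one it is a bijection onto the
complement of the zero section. We regard $\mathcal F$ as an inclusion, and we
denote by $\mathcal I$ and $\Omega$ the complex structure and the canonical
holomorphic symplectic form of $T^*\T$.

In genus $\geq2$, let $h$ be the induced metric and $B$ the shape operator of the
maximal surface. For every angle $\theta$, the metric
\begin{equation}\label{eq:htheta}
h_\theta=h\big((1+B_\theta)\cdot,(1+B_\theta)\cdot\big),
\qquad B_\theta=(\cos\theta-\sin\theta\,J)B,
\end{equation}
is hyperbolic, so it defines a map $\Phi_\theta:T^*\T\to\T$. In genus one we
define $\Phi_\theta$ by the same formula after rescaling $h$ (see
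Section~\ref{sec:max}). Put
\[
\mathcal M=(\Phi_{\pi/2},\Phi_{-\pi/2}),\qquad \mathcal C=(\Phi_\pi,\Phi_0).
\]
In genus $\geq2$, $\mathcal M$ is the Mess map, and $\mathcal C$ records the
rescaled metrics of the two Cauchy surfaces of curvature $-2$ \cite[\S3]{KS07}.
On $\T\times\T$ consider the para-complex structure $\mathcal P=(1,-1)$ and the
form
\[
\Omega^{\mathbb B}=\tfrac12(\pi_l^*\OWP+\pi_r^*\OWP)
+\tfrac\tau2(\pi_l^*\OWP-\pi_r^*\OWP)
\]
with values in $\mathbb B=\R\oplus\tau\R$, $\tau^2=1$. Here $\pi_l,\pi_r$ are the
two projections.

\begin{theoremx}\label{thm:B}
The structure of Theorem~\ref{thm:A} satisfies
\begin{gather*}
\mathcal F^*(\mathcal I,\Omega)=\big(-\bI,-\tfrac i2(\oJ-i\oK)\big),\\
\mathcal M^*(\mathcal P,2\Omega^{\mathbb B})=(\bJ,\oI+\tau\oK),\qquad
\mathcal C^*(\mathcal P,2\Omega^{\mathbb B})=(\bK,\oI-\tau\oJ).
\end{gather*}
\end{theoremx}

These are Theorems B, C and D of \cite{MST}. They determine the structure, so
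ours is the one constructed there (Remark~\ref{rmk:same}).

\subsection{The circle action}

Let $R_\theta(J,q)=(J,e^{i\theta}q)$, let $V$ be the vector field generating this
action, and let $\mathcal A$ be the area of $h$. We also recover Theorems E and F
of \cite{MST}.

\begin{theoremx}\label{thm:C}
The maps $R_\theta$ preserve $\bg$ and $\oI$, and multiply $\oJ+i\oK$ by
$e^{-i\theta}$. The function $\mathcal A$ is a Hamiltonian for the circle action
and, up to a constant factor, a para-K\"ahler potential for $\bJ$ and $\bK$:
\[
\iota_V\oI=d\mathcal A,\qquad \oJ=-d(d\mathcal A\circ\bJ),\qquad
\oK=-d(d\mathcal A\circ\bK).
\]
\end{theoremx}

\subsection{Outline of techniques and proofs}

We \emph{define} three closed real two-forms on $T^*\T$ by
\begin{equation}\label{eq:forms}
\oI=\Phi_0^*\OWP+\Phi_\pi^*\OWP,\qquad \oJ-i\oK=2i\,\Omega.
\end{equation}
All the results above follow from one identity.

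\begin{propx}\label{prop:D}
For every $\theta$,
\begin{equation}\label{eq:key}
2\,\Phi_\theta^*\OWP=\oI+\cos\theta\,\oJ+\sin\theta\,\oK.
\end{equation}
\end{propx}

The metric $h_\theta$ has a coframe $\alpha+e^{-i\theta}\beta$ whose connection
does not depend on $\theta$ (Section~\ref{sec:prelim}). The Weil--Petersson form
is quadratic in the variations of the coframe and of the connection, and
expanding it gives \eqref{eq:key} (Section~\ref{sec:forms}). The left-hand side
of \eqref{eq:key} is pulled back from a manifold of half the dimension, so
$\oI\pm\oJ$ and $\oI\pm\oK$ have at most half rank. This is enough to produce a
para-hyperK\"ahler structure (Section~\ref{sec:structure}).
Theorems~\ref{thm:B} and \ref{thm:C} are proved in Section~\ref{sec:interp}.
Apart from classical Teichm\"uller theory, the only result we quote is the
parameterization by maximal surfaces (Theorem~\ref{thm:param}), which is also
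the starting point of \cite{MST}.

Several of the ingredients have appeared before. The circle of metrics
$h_\theta$ is the landslide flow of Bonsante, Mondello and Schlenker
\cite{BMS13}. Our coframes are the components of the family of flat connections
of Hitchin \cite{Hit87}, in the form used by Fock \cite{Foc08} for minimal and
maximal surfaces. Lemma~\ref{lem:WP} is Goldman's theorem \cite{Gol84}, with the
Atiyah--Bott form \cite{AB83} written in a frame; we include a proof. Identity
\eqref{eq:key} is also known. Its part of degree one is equivalent to a theorem
of Scarinci and Schlenker \cite{SS18}, the invariance of $\oI$ under $R_\theta$
is proved in \cite{BMS15}, and in \cite{MST} the whole identity is a
\emph{consequence} of the para-hyperK\"ahler structure. Finally, the idea of
recovering a metric from such a family of degenerate two-forms comes from
twistor theory \cite{HKLR87}, and Lemma~\ref{lem:criterion} is a variant of the
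criteria of Bande--Kotschick \cite{BK08} and Jardim--Verbitsky \cite{JV14}. Our
contribution is to prove \eqref{eq:key} directly and to derive
Theorem~\ref{thm:A} from it.

\section{Preliminaries on Anti-de Sitter geometry}\label{sec:prelim}

This section fixes the notation and constructs the coframes of the metrics
$h_\theta$.

\subsection{Teichm\"uller space and its cotangent bundle}\label{sec:teich}

We call a metric on $\Sigma$ \emph{uniformizing} if it is hyperbolic (in genus
$\geq2$), or flat of area $2$ (in genus one). We use the following classical
facts \cite{Ahl61,Hub06}.

Let $e^{2u}|dz|^2$ be a uniformizing metric, with area form $dA$. A Beltrami
differential $\mu$ is \emph{harmonic} if $\mu=e^{-2u}\bar\psi$ for a holomorphic
quadratic differential $\psi\,dz^2$. Every smooth Beltrami differential is the
sum of a unique harmonic one and of a term $\bar\partial v$, with $v$ a vector
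field. It defines the same tangent vector to $\T$ as its harmonic part. For
harmonic $\mu,\mu'$ we set
\[
\GWP(\mu,\mu')=\Re\int_\Sigma\mu\overline{\mu'}\,dA,\qquad
\OWP(\mu,\mu')=\GWP(i\mu,\mu').
\]
The form $\OWP$ is closed and $MCG(\Sigma)$-invariant.

A point of $T^*\T$ is the class of a pair $(J,q)$, where $q=\varphi\,dz^2$ is
$J$-holomorphic. If a tangent vector $X$ at this point projects to the class of
$\mu$, the complex Liouville form is
\begin{equation}\label{eq:Theta}
\Theta(X)=\int_\Sigma\varphi\mu\,dx\wedge dy,
\end{equation}
and $\Omega=-d\Theta$.

\subsection{Maximal surfaces}\label{sec:max}

For a conformal metric $h=e^{2u}|dz|^2$ we write $K_h$ for the curvature and
$|q|_h=e^{-2u}|\varphi|$.

\begin{theorem}[{\cite{BBZ07}, \cite[\S3]{KS07}; see also \cite{BS20}}]
\label{thm:param}
Each MGHC Anti-de Sitter metric on $\Sigma\times\R$ has exactly one maximal
Cauchy surface. Its two fundamental forms give a $MCG(\Sigma)$-equivariant
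bijection from $\MGH(\Sigma)$ to the set of isotopy classes of pairs
$(h,\Re q)$, where $q$ is a holomorphic quadratic differential for the complex
structure $J$ of $h$ and
\begin{equation}\label{eq:gauss}
K_h=-1+|q|_h^2.
\end{equation}
In genus $\geq2$, every pair $(J,q)$ admits exactly one conformal metric $h$
solving \eqref{eq:gauss}.
\end{theorem}

Thus $\mathcal F$ is bijective in genus $\geq2$, and the Fuchsian locus is the
zero section. On a torus, the Gauss--Bonnet formula excludes $q=0$. If $q\neq0$,
then $q=dz^2$ in a flat coordinate, and \eqref{eq:gauss} reads
$\Delta u=e^{2u}-e^{-2u}$. By the maximum principle the only solution is $u=0$.
So $\mathcal F$ is a bijection onto the complement of the zero section. As in
\cite{MST}, $\MGH(\Sigma)$ has the smooth structure induced by $\mathcal F$. It
is therefore enough to work on $T^*\T$.

To every pair $(J,q)$ we attach a conformal metric $h$. In genus $\geq2$ it is
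the solution of \eqref{eq:gauss}. In genus one it is the flat metric such that
\begin{equation}\label{eq:torus}
\int_\Sigma(1-|q|_h^2)\,dA_h=2,
\end{equation}
that is, the one of area $1+\sqrt{1+(\int_\Sigma|q|)^2}$. In both cases $h$ is
natural under diffeomorphisms and is unchanged when $q$ is replaced by
$e^{i\theta}q$.

Moreover, $h$ depends smoothly on $(J,q)$ and $|q|_h<1$. In genus one this is
clear, since $|q|_h$ is constant. In genus $\geq2$, write $h=e^{2w}k$ for a
conformal background metric $k$. Then \eqref{eq:gauss} becomes
$\Delta_kw=e^{2w}-|q|_k^2e^{-2w}+K_k$. Its linearization
$\Delta_k-2e^{2w}-2|q|_k^2e^{-2w}$ is invertible, so the implicit function
theorem gives smoothness. Away from the zeros of $q$ we have
$\Delta_h\log|q|_h=2K_h=2(|q|_h^2-1)$. By the strong maximum principle, either
$|q|_h<1$ everywhere or $|q|_h\equiv1$, and the second case would make $h$ flat.

\subsection{A circle of coframes}\label{sec:coframes}

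Fix a metric $h_*$ on $\Sigma$, and let $L$ be $T\Sigma$ regarded as a Hermitian
line bundle by means of $h_*$. If $\xi,\eta$ are $L$-valued forms, then
$\xi\wedge\bar\eta$ is a globally defined complex-valued form. A \emph{coframe}
is an orientation-preserving isomorphism $\gamma:T\Sigma\to L$, viewed as an
$L$-valued one-form. It defines the metric $|\gamma|^2$, whose area form is
$dA=\frac i2\gamma\wedge\bar\gamma$.

The \emph{connection of $\gamma$} is the unique unitary connection $\nabla$ on
$L$ with $d^\nabla\gamma=0$. It is the Levi-Civita connection of $|\gamma|^2$
transported to $L$. In a local unitary trivialization, $\nabla=d+ia$ with $a$
real, and
\begin{equation}\label{eq:curv}
da=-K\,dA,
\end{equation}
where $K$ is the curvature of $|\gamma|^2$. Given a conformal coordinate $z$, we
can choose the trivialization so that $\gamma=e^udz$, and then
$ia=\partial u-\bar\partial u$. From this expression,
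\begin{equation}\label{eq:codazzi}
d^\nabla(e^{-u}\bar\psi\,d\bar z)=0\quad\text{if $\psi$ is holomorphic}.
\end{equation}
If $\gamma$ varies, then the $(0,1)$-part of its derivative $\dot\gamma$ is
\begin{equation}\label{eq:beltrami}
\dot\gamma^{0,1}=\mu\bar\gamma=e^u\mu\,d\bar z,
\end{equation}
where $\mu$ is the Beltrami differential of the variation of the conformal
structure. Indeed $\gamma_t$ is a multiple of $dz+\mu_t\,d\bar z$, with
$\mu_0=0$.

Over a small open set $U\subset\T$, represent the points of $U$ by a smooth
family of complex structures $J$. Then $J$, $q$, $h$ and $B=h^{-1}\Re q$ are
smooth families of tensors parameterized by $T^*U$. Let $\alpha:T\Sigma\to L$ be
the positive square root of $h_*^{-1}h$, which is a coframe for $h$. Let $\nabla$
be its connection, and put $\beta=\alpha\circ B$. In genus one we take
$\Sigma=\R^2/\Z^2$ and choose $h_*$ and $J$ translation invariant, so that all
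these objects are translation invariant. Locally,
\begin{equation}\label{eq:ab}
\alpha=e^u\,dz,\qquad \beta=e^{-u}\bar\varphi\,d\bar z.
\end{equation}

\begin{lemma}\label{lem:circle}
For every $\theta$, the form $\gamma_\theta=\alpha+e^{-i\theta}\beta$ is a
coframe with connection $\nabla$. Its metric is the metric $h_\theta$ of
\eqref{eq:htheta}, and it is uniformizing.
\end{lemma}

\begin{proof}
We have $\gamma_\theta=\alpha\circ(1+B_\theta)$, so $|\gamma_\theta|^2=h_\theta$.
By \eqref{eq:ab}, $\alpha\wedge\bar\beta=0$ and
\[
\tfrac i2\gamma_\theta\wedge\bar\gamma_\theta=(1-|q|_h^2)\,dA_h>0.
\]
Hence $\gamma_\theta$ is a coframe. By \eqref{eq:codazzi},
$d^\nabla\gamma_\theta=0$. In genus $\geq2$, equations \eqref{eq:curv} and
\eqref{eq:gauss} give $da=(1-|q|_h^2)\,dA_h$. This is the area form of
$h_\theta$, so $h_\theta$ has curvature $-1$. In genus one $h_\theta$ is flat,
and it has area $2$ by \eqref{eq:torus}.
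\end{proof}

The resulting maps $\Phi_\theta:T^*\T\to\T$ are smooth and
$MCG(\Sigma)$-equivariant. They satisfy $\Phi_\theta=\Phi_0\circ R_\theta$ and
restrict to the identity on the zero section.

\section{The symplectic forms in a coframe}\label{sec:forms}

In this section we prove Proposition~\ref{prop:D}. Given tangent vectors $X,X'$
to a parameter space, we write $\dot\gamma,\dot a,\dots$ for derivatives along
$X$, and $\dot\gamma',\dot a',\dots$ for derivatives along $X'$. Note that
$\dot a$ is a global real one-form on $\Sigma$.

\subsection{The Weil--Petersson form}

\begin{lemma}\label{lem:WP}
Consider a smooth family of coframes $\gamma$ of uniformizing metrics, translation
invariant if $\Sigma$ is a torus, with connections $d+ia$. Let $\Phi$ be the
induced map from the parameter space to $\T$. Then
\begin{equation}\label{eq:WP}
2\,\Phi^*\OWP(X,X')=\int_\Sigma
\Re\big(\dot\gamma\wedge\overline{\dot\gamma'}\big)-\dot a\wedge\dot a'.
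\end{equation}
\end{lemma}

\begin{proof}
Denote by $W$ the right-hand side, which is a skew-symmetric bilinear form in the
pairs $(\dot\gamma,\dot a)$. Since $\bar\gamma\wedge\gamma=2i\,dA$, for harmonic
$\mu,\mu'$ we have
\begin{equation}\label{eq:harm}
W\big((\mu\bar\gamma,0),(\mu'\bar\gamma,0)\big)
=\Re\int_\Sigma2i\mu\overline{\mu'}\,dA=2\,\OWP(\mu,\mu').
\end{equation}
We reduce the general case to this one.

\emph{Genus one.} Here $\dot a=0$ and $\dot\gamma=\mu\bar\gamma+c\gamma$, with
$\mu$ and $c$ constant. So $\mu$ is harmonic, and $c$ is imaginary because the
area is fixed. The terms $c\gamma$ contribute only
$\Re(c\overline{c'}\gamma\wedge\bar\gamma)=0$ to the integrand, and
\eqref{eq:harm} applies.

\emph{Genus $\geq2$.} Differentiating $d^\nabla\gamma=0$ and
$da=\frac i2\gamma\wedge\bar\gamma$, we find
\begin{equation}\label{eq:lin}
d^\nabla\dot\gamma+i\dot a\wedge\gamma=0,\qquad
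d\dot a=\Re(i\dot\gamma\wedge\bar\gamma).
\end{equation}
This linear system has three families of solutions:
\[
\text{(i) }(if\gamma,-df),\qquad
\text{(ii) }\big(\nabla s,\Re(is\bar\gamma)\big),\qquad
\text{(iii) }(\mu\bar\gamma,0),
\]
where $f$ is a real function, $s$ is a section of $L$, and $\mu$ is harmonic. For
(i) this is immediate, for (ii) one uses
$d^\nabla\nabla s=is\,da=-\frac12s\,\gamma\wedge\bar\gamma$, and for (iii) one
uses \eqref{eq:codazzi}.

Solutions of types (i) and (ii) are $W$-orthogonal to every solution
$(\dot\gamma,\dot a)$. Indeed, by \eqref{eq:lin} the two integrands are exact:
\begin{align*}
\Re\big(\dot\gamma\wedge\overline{if\gamma}\big)+\dot a\wedge df
&=-d(f\dot a),\\
\Re\big(\dot\gamma\wedge\overline{\nabla s}\big)-\dot a\wedge\Re(is\bar\gamma)
&=-d\Re(\bar s\dot\gamma).
\end{align*}

By \eqref{eq:harm}, it remains to show that every solution is a sum of solutions
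of the three types, where the harmonic differential in (iii) represents
$d\Phi(X)$. Write the Beltrami differential of $\dot\gamma$ as
$\mu+\bar\partial v$ with $\mu$ harmonic, and set $s=\gamma(v)$. Then
$\dot\gamma$ and $\mu\bar\gamma+\nabla s$ have the same $(0,1)$-part. After
subtracting the corresponding solutions (ii) and (iii), and then a solution (i),
we are left with a solution $(w\gamma,b)$ in which $w$ is a real function. The
first equation of \eqref{eq:lin} gives $ib=\partial w-\bar\partial w$. The second
then reads $\Delta w=2w$, for the Laplacian of $|\gamma|^2$. Hence $w=0$ and
$b=0$.
\end{proof}

\subsection{The proof of Proposition~\ref{prop:D}}

We work on $T^*U$, with the notation of Section~\ref{sec:coframes}. By
\eqref{eq:beltrami} and \eqref{eq:ab}, we have
$\dot\alpha\wedge\bar\beta=\varphi\mu\,d\bar z\wedge dz
=2i\varphi\mu\,dx\wedge dy$. So \eqref{eq:Theta} becomes
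\[
2i\,\Theta(X)=\int_\Sigma\dot\alpha\wedge\bar\beta.
\]
In the exterior derivative of this one-form the second derivatives of $\alpha$
cancel, and we get
\begin{equation}\label{eq:Omega}
2i\,\Omega(X,X')=\int_\Sigma\dot\alpha\wedge\overline{\dot\beta'}
-\dot\alpha'\wedge\overline{\dot\beta}.
\end{equation}

Now apply Lemma~\ref{lem:WP} to $\gamma_\theta=\alpha+e^{-i\theta}\beta$. By
Lemma~\ref{lem:circle}, its connection does not depend on $\theta$. Since
$\Re\big(e^{-i\theta}\dot\beta\wedge\overline{\dot\alpha'}\big)
=-\Re\big(e^{i\theta}\dot\alpha'\wedge\overline{\dot\beta}\big)$, the cross terms
are given by \eqref{eq:Omega}:
\begin{equation}\label{eq:expand}
2\,\Phi_\theta^*\OWP(X,X')=
\int_\Sigma\Big(\Re\big(\dot\alpha\wedge\overline{\dot\alpha'}
+\dot\beta\wedge\overline{\dot\beta'}\big)-\dot a\wedge\dot a'\Big)
+\Re\big(2ie^{i\theta}\,\Omega(X,X')\big).
\end{equation}
Averaging over $\theta=0$ and $\theta=\pi$ shows that the integral in
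\eqref{eq:expand} is $\oI(X,X')$. By \eqref{eq:forms}, the last term is
$(\cos\theta\,\oJ+\sin\theta\,\oK)(X,X')$. This proves \eqref{eq:key}. \qed

\section{The para-hyperK\"ahler structure}\label{sec:structure}

We now turn \eqref{eq:key} into a metric.

\subsection{A criterion in terms of ranks}

\begin{lemma}\label{lem:criterion}
Let $(M,\bI)$ be a complex manifold of real dimension $4n$, with a holomorphic
symplectic form $\oJ+i\oK$ and a closed real two-form $\oI$. Suppose that the
four forms $\oI\pm\oJ$, $\oI\pm\oK$ have rank at most $2n$ at every point. Then
$\bI$ is part of a unique para-hyperK\"ahler structure $(\bg,\bI,\bJ,\bK)$ whose
two-forms are $\oI,\oJ,\oK$. Moreover,
\begin{equation}\label{eq:eigen}
\ker(\bJ\mp1)=\ker(\oI\mp\oK),\qquad \ker(\bK\mp1)=\ker(\oI\pm\oJ).
\end{equation}
\end{lemma}

\begin{proof}
The forms $\oJ$ and $\oK$ are closed and non-degenerate, and they satisfy
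$\oK(\cdot,\bI\cdot)=\oJ$ and $\oJ(\cdot,\bI\cdot)=-\oK$. Define $\bJ$, $\bK$ and
$\bg$ by
\[
\oI=\oK(\cdot,\bJ\cdot),\qquad \bK=\bI\bJ,\qquad \bg=\oK(\cdot,\bK\cdot).
\]
These equations hold in any para-hyperK\"ahler structure, which proves
uniqueness. They give $\oJ(\cdot,\bK\cdot)=-\oI$, and so
\[
\oI\mp\oK=\oK\big(\cdot,(\bJ\mp1)\cdot\big),\qquad
\oI\pm\oJ=-\oJ\big(\cdot,(\bK\mp1)\cdot\big).
\]
This proves \eqref{eq:eigen}. By hypothesis, the eigenspaces of $\bJ$ for $1$ and
for $-1$ both have dimension at least $2n$. Hence they have dimension exactly
$2n$, and $\bJ^2=1$. The same holds for $\bK$. The relation $(\bI\bJ)^2=1$ then
gives $\bJ\bI=-\bI\bJ$.

The endomorphisms $\bI$ and $\bJ$ are self-adjoint with respect to $\oK$, because
$\oK(\cdot,\bI\cdot)$ and $\oK(\cdot,\bJ\cdot)$ are skew-symmetric. The adjoint
of $\bK$ is therefore $\bJ\bI=-\bK$, which means that the non-degenerate form
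$\bg$ is symmetric. From $\bK\bI=\bJ$, $\bK\bJ=\bI$ and $\bK^2=1$ we obtain
\[
\bg(\cdot,\bI\cdot)=\oI,\qquad \bg(\cdot,\bJ\cdot)=\oJ,\qquad
\bg(\cdot,\bK\cdot)=\oK.
\]
In particular $\bI,\bJ,\bK$ are $\bg$-skew. Finally, by \eqref{eq:eigen} each
eigendistribution of $\bJ$ or $\bK$ is the kernel of a closed two-form of
constant rank, so it is integrable.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:A}}

Let $\dim_\R\T=2n$. On $M=T^*\T$, take the complex structure $\bI=-\mathcal I$
and the forms \eqref{eq:forms}. Then $\oJ+i\oK=\overline{2i\Omega}$ is a
holomorphic symplectic form for $\bI$. By Proposition~\ref{prop:D} with
$\theta=0,\pi,\pm\pi/2$, the forms $\oI\pm\oJ$ and $\oI\pm\oK$ are pulled back
from $\T$, so they have rank at most $2n$. Lemma~\ref{lem:criterion} gives a
para-hyperK\"ahler structure on $T^*\T$, and hence on its open subset
$\MGH(\Sigma)$. The mapping class group preserves $\bI$ and the three forms. By
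uniqueness, it preserves the whole structure.

The map $R_\theta$ is holomorphic, and by \eqref{eq:key}
\[
R_\theta^*\oI=\Phi_\theta^*\OWP+\Phi_{\theta+\pi}^*\OWP=\oI.
\]
So $R_\theta$ is an isometry of $\bg=-\oI(\cdot,\bI\cdot)$. In genus $\geq2$, the
Fuchsian locus is the zero section. This is a complex submanifold, and it is the
fixed-point set of the isometry $R_\pi$, hence totally geodesic. On it $\Phi_0$
and $\Phi_\pi$ are the identity, so $\oI$ restricts to $2\OWP$. Therefore $\bg$
restricts to $2\OWP(\cdot,i\,\cdot)=2\GWP$. \qed

\begin{remark}
We follow the sign conventions of \cite{MST}, in which $\bI$ acts on Beltrami
differentials as multiplication by $-i$. To have multiplication by $i$ instead,
use the para-hyperK\"ahler structure $(\bg,-\bI,\bJ,-\bK)$.
\end{remark}

\section{Geometric interpretations}\label{sec:interp}

This section is not needed for Theorem~\ref{thm:A}. It identifies the tensors
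that we have constructed.

\subsection{The cotangent bundle and the Mess map}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The statement on $\mathcal F$ holds by construction. The formulas for
$\mathcal M^*\Omega^{\mathbb B}$ and $\mathcal C^*\Omega^{\mathbb B}$ are the sum
and the difference of \eqref{eq:key} at opposite angles.

For $\theta\in\frac\pi2\Z$, the space $\ker d\Phi_\theta$ has dimension at least
$2n$. It is contained in $\ker\Phi_\theta^*\OWP$, which has dimension $2n$ by
\eqref{eq:key} and \eqref{eq:eigen}. So the two spaces are equal. By
\eqref{eq:eigen}, the eigenspaces for $1$ and $-1$ are therefore
$\ker d\Phi_{-\pi/2}$ and $\ker d\Phi_{\pi/2}$ in the case of $\bJ$, and
$\ker d\Phi_0$ and $\ker d\Phi_\pi$ in the case of $\bK$. It follows that
$d\mathcal M$ and $d\mathcal C$ are invertible, and that
$\mathcal M^*\mathcal P=\bJ$ and $\mathcal C^*\mathcal P=\bK$.
\end{proof}

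\begin{remark}\label{rmk:same}
By Theorems B and C of \cite{MST} and their genus one versions, the structure of
that paper has the same $\bI,\oI,\oJ,\oK$ as ours. The two structures thus agree,
by the uniqueness in Lemma~\ref{lem:criterion}. The factor $2$ in front of
$\Omega^{\mathbb B}$ appears as $4$ in \cite{MST}. That is the value obtained by
integrating the Weil--Petersson product against the background area form used
there, whose total area is half that of our uniformizing metrics.
\end{remark}

\subsection{The circle action and the area}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We have already seen that $R_\theta$ preserves $\bg$ and $\oI$. Since
$R_\theta^*\Theta=e^{i\theta}\Theta$, it multiplies $\oJ+i\oK$ by $e^{-i\theta}$.
Hence $\mathcal L_V\oJ=\oK$ and $\mathcal L_V\oK=-\oJ$.

Along $V$ we have $\dot\alpha=0$, $\dot a=0$ and $\dot\beta=-i\beta$. The
integral formula for $\oI$ in \eqref{eq:expand} gives
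\[
\oI(V,X')=\int_\Sigma\Re\big(-i\beta\wedge\overline{\dot\beta'}\big)
=X'\Big(\int_\Sigma-\tfrac i2\beta\wedge\bar\beta\Big)
=X'\Big(\int_\Sigma|q|_h^2\,dA_h\Big).
\]
The last integral differs from $\mathcal A$ by a constant, by \eqref{eq:gauss}
and Gauss--Bonnet in genus $\geq2$, and by \eqref{eq:torus} in genus one. So
$\iota_V\oI=d\mathcal A$.

Since $\bI\bJ=\bK$ and $\bI\bK=-\bJ$, we deduce
$d\mathcal A\circ\bJ=\iota_V\oK$ and $d\mathcal A\circ\bK=-\iota_V\oJ$. Cartan's
formula now gives $d(d\mathcal A\circ\bJ)=-\oJ$ and
$d(d\mathcal A\circ\bK)=-\oK$.
\end{proof}

\begin{thebibliography}{HKLR87}

\bibitem[Ahl61]{Ahl61} L.~V. Ahlfors, \emph{Some remarks on Teichm\"uller's space
of Riemann surfaces}, Ann. of Math. 74 (1961), 171--191.

\bibitem[AB83]{AB83} M.~F. Atiyah and R.~Bott, \emph{The Yang--Mills equations
over Riemann surfaces}, Philos. Trans. Roy. Soc. London A 308 (1983), 523--615.

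\bibitem[BK08]{BK08} G.~Bande and D.~Kotschick, \emph{The geometry of recursion
operators}, Comm. Math. Phys. 280 (2008), 737--749.

\bibitem[BBZ07]{BBZ07} T.~Barbot, F.~B\'eguin and A.~Zeghib, \emph{Constant mean
curvature foliations of globally hyperbolic spacetimes locally modelled on
$AdS_3$}, Geom. Dedicata 126 (2007), 71--129.

\bibitem[BMS13]{BMS13} F.~Bonsante, G.~Mondello and J.-M. Schlenker, \emph{A
cyclic extension of the earthquake flow I}, Geom. Topol. 17 (2013), 157--234.

\bibitem[BMS15]{BMS15} F.~Bonsante, G.~Mondello and J.-M. Schlenker, \emph{A
cyclic extension of the earthquake flow II}, Ann. Sci. \'Ec. Norm. Sup\'er. 48
(2015), 811--859.

\bibitem[BS20]{BS20} F.~Bonsante and A.~Seppi, \emph{Anti-de Sitter geometry and
Teichm\"uller theory}, in: In the tradition of Thurston, Springer, 2020,
545--643.

\bibitem[Don03]{Don03} S.~K. Donaldson, \emph{Moment maps in differential
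geometry}, Surv. Differ. Geom. 8 (2003), 171--189.

\bibitem[E+26]{EMRST} C.~El Emam, F.~Mazzoli, N.~Rungi, A.~Seppi and
A.~Tamburelli, \emph{Extending Donaldson's hyperK\"ahler structure via minimal
surfaces into $\mathrm{PSL}(2,\mathbb C)$}, arXiv:2610.22288.

\bibitem[Foc08]{Foc08} V.~V. Fock, \emph{Cosh-Gordon equation and quasi-Fuchsian
groups}, arXiv:0811.3356.

\bibitem[Gol84]{Gol84} W.~M. Goldman, \emph{The symplectic nature of fundamental
groups of surfaces}, Adv. Math. 54 (1984), 200--225.

\bibitem[Hit87]{Hit87} N.~J. Hitchin, \emph{The self-duality equations on a
Riemann surface}, Proc. London Math. Soc. 55 (1987), 59--126.

\bibitem[Hit90]{Hit90} N.~J. Hitchin, \emph{Hypersymplectic quotients}, Acta
Acad. Sci. Tauriensis 124, suppl. (1990), 169--180.

\bibitem[HKLR87]{HKLR87} N.~J. Hitchin, A.~Karlhede, U.~Lindstr\"om and
M.~Ro\v{c}ek, \emph{Hyperk\"ahler metrics and supersymmetry}, Comm. Math. Phys.
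108 (1987), 535--589.

\bibitem[Hub06]{Hub06} J.~H. Hubbard, \emph{Teichm\"uller theory and applications
to geometry, topology, and dynamics}, Vol.~1, Matrix Editions, 2006.

\bibitem[JV14]{JV14} M.~Jardim and M.~Verbitsky, \emph{Trihyperk\"ahler reduction
and instanton bundles on $\mathbb{CP}^3$}, Compos. Math. 150 (2014), 1836--1868.

\bibitem[KS07]{KS07} K.~Krasnov and J.-M. Schlenker, \emph{Minimal surfaces and
particles in 3-manifolds}, Geom. Dedicata 126 (2007), 187--254.

\bibitem[MST21]{MST} F.~Mazzoli, A.~Seppi and A.~Tamburelli,
\emph{Para-hyperK\"ahler geometry of the deformation space of maximal globally
hyperbolic anti-de Sitter three-manifolds}, arXiv:2107.10363.

\bibitem[Mes07]{Mes07} G.~Mess, \emph{Lorentz spacetimes of constant curvature},
Geom. Dedicata 126 (2007), 3--45.

\bibitem[SS18]{SS18} C.~Scarinci and J.-M. Schlenker, \emph{Symplectic Wick
rotations between moduli spaces of 3-manifolds}, Ann. Sc. Norm. Super. Pisa Cl.
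Sci. (5) 18 (2018), 781--829.

\end{thebibliography}

\end{document}
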